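\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pl}[1]{\langle #1\rangle}

\begin{document}

\title{Alphabets of Multicast Networks: Classification and Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multicast network has one source and several receivers, each of which demands all the messages. A solvable multicast network has a linear solution over every large finite field, but its behavior over smaller alphabets can be irregular. In this paper, we determine which behaviors are possible, for scalar linear, vector linear and nonlinear codes together. Five elementary rules, such as taking products and extending the field, turn solutions into new solutions. We prove that there is no other restriction: every pattern of solvability which obeys these rules and has finitely many unsolvable cases is the exact pattern of some multicast network. This characterizes the sets of fields, and the sets of vector spaces, over which a multicast network can be linearly solvable. It also gives multicast networks which are solvable over every alphabet, including the binary one, and yet have no linear solution below any prescribed size.
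\end{abstract}

\section{Introduction}

Multicast is the basic problem of network coding. Ahlswede et al. \cite{ACLY} showed that its capacity is given by the minimum cut, and Li, Yeung and Cai \cite{LYC} showed that linear codes over a large field attain it. The alphabet governs the cost of the computation at each node. A central question is therefore over which alphabets a multicast network can be solved, and how the answer depends on the kind of code allowed. See \cite{FS} for a survey.

Covering Grassmannian codes arose from this question. Etzion and Wachter-Zeh \cite{EW} found generalized combination networks on which vector linear codes need much smaller alphabets than scalar linear ones. Etzion and Zhang \cite{EZ} then showed that the linear solutions of these networks correspond to covering Grassmannian codes. Bounds on such codes were obtained by Liu et al. \cite{Liu} and by Qian, Wang, Xie and Ge \cite{QWXG}. Related networks were studied in \cite{Cai,ZF}.

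Other examples show that solvability is not monotone in the size of the alphabet. Dougherty, Freiling and Zeger \cite{DFZ04} proved this for arbitrary codes. They, and Riis \cite{Riis}, also found multicast networks with a binary solution but no binary scalar linear solution. Sun et al. \cite{SYLL,SLL,SYLYL} found networks which are linearly solvable over some alphabet but not over a larger one. Anderson et al. \cite{And} list, as an important problem, understanding the set of fields over which a multicast network is solvable.

For networks with general demands much more is known. Such networks can encode polynomial equations \cite{DFZ08}, and they can be solvable without being linearly solvable \cite{DFZ05,CZ}. Those constructions force one link to be a function of certain others by means of a receiver which demands only some of the messages. A multicast network has no such receiver. Its conditions say only that certain maps are injective, and a generic linear code satisfies all of them.

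To state our result, let a \emph{type} be either a symbol $\pl{m}$ with $m\ge2$, or a pair $(q,t)$ with $q$ a prime power and $t\ge1$. A solution of the \emph{plain} type $\pl m$ is an arbitrary solution over $m$ symbols. A solution of the \emph{linear} type $(q,t)$ is an $\F_q$-linear solution over $\F_q^t$, so scalar linear solutions have type $(q,1)$. The \emph{sizes} of these types are $m$ and $q^t$. The \emph{spectrum} of a network is the set of types in which it is solvable. Every spectrum obeys the following rules, where $a\ge 1$:
\begin{itemize}
\item[] (R1) $\pl m$ and $\pl{m'}$ imply $\pl{mm'}$;
\item[] (R2) $(q,t)$ and $(q,t')$ imply $(q,t+t')$;
\item[] (R3) $(q,t)$ implies $(q^a,t)$;
\item[] (R4) $(q^a,t)$ implies $(q,at)$;
\item[] (R5) $(q,t)$ implies $\pl{q^t}$.
\end{itemize}
We call a set of types \emph{closed} if it obeys (R1)--(R5), and \emph{cofinite} if it misses only finitely many types.

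\begin{theorem}\label{main}
Every closed cofinite set of types is the spectrum of a multicast network.
\end{theorem}

The theorem has the following consequences:
\begin{itemize}
\item a characterization of the sets of linear types, and of the sets of fields, in which a multicast network can be solvable (Corollaries \ref{linear} and \ref{scalar}),
\item a characterization of the finite sets of alphabet sizes at which arbitrary codes can fail; for example, some multicast network is solvable over every alphabet except those with exactly $1009$ symbols (Corollary \ref{sizes}),
\item multicast networks which are solvable over every alphabet, but whose linear solutions need arbitrarily large alphabets (Corollary \ref{insufficient}),
\item a multicast network with the same spectrum, up to any given size, as any given network with general demands (Corollary \ref{general}).
\end{itemize}

The proof has three steps. Ramsey's theorem first gives a part of the network in which all links of the same kind use the same function. We then show that these functions, which need not be linear, determine a module over a ring of our choice, and that this module has the size of the alphabet. Finally, each idempotent of the ring gives a bottleneck whose capacity can be read from the module. Sending data through these bottlenecks restricts the module to those allowed by the five rules.

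Section \ref{Pre} collects definitions and known results. Section \ref{Con} constructs the networks, and Section \ref{Str} extracts the module. Theorem \ref{main} is proved in Section \ref{Proof} and applied in Section \ref{App}. The last section lists some open problems.

\section{Preliminaries}\label{Pre}

A \emph{multicast network} is a finite directed acyclic multigraph with a source, which holds $h\ge1$ messages, and a nonempty set of receivers. In a code over an alphabet $\Sigma$, each message is a symbol of $\Sigma$ and each link carries one symbol. This symbol is a function of the symbols entering the tail of the link, or of the messages if the tail is the source. The code is a \emph{solution} if the symbols entering each receiver determine all the messages. For type $(q,t)$ we require $\Sigma=\F_q^t$ and all the functions to be $\F_q$-linear.

\begin{lemma}\label{sound}
The spectrum of every network is closed, also for networks with several sources and arbitrary demands.
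\end{lemma}
\begin{proof}
For (R1) and (R2), run two solutions side by side. For (R3), use the same coding and decoding matrices over the larger field. For (R4), regard $\F_{q^a}^t$ as a space over $\F_q$. Rule (R5) is immediate.
\end{proof}

In each rule, the size of the conclusion is a product of positive powers of the sizes of the premises. In particular, a closed set remains closed if we add all types of size greater than a given number.

Jaggi et al. gave the following bound on the field size.

\begin{theorem}[\cite{Jaggi}]\label{jaggi}
A solvable multicast network with $N$ receivers has a scalar linear solution over every finite field with more than $N$ elements.
\end{theorem}

We use two results from combinatorics. The first is Ramsey's theorem.

\begin{theorem}[\cite{Ramsey}]\label{ramsey}
For all positive integers $k$, $K$ and $c$, and all sufficiently large $h$, every coloring of the $k$-subsets of $\{1,\dots,h\}$ with $c$ colors is constant on the $k$-subsets of some set of size $K$.
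\end{theorem}

A map between finite sets is \emph{balanced} if all elements of the codomain have equally many preimages. The second result is the case of the Frankl--R\"odl theorem on partitions in which all the prescribed intersections have the same size.

\begin{theorem}[{\cite[Theorem 1.15]{FR}}]\label{FR}
For every finite set $A$ with $|A|\ge2$ there is an $\varepsilon>0$ with the following property. Let $\Omega$ be a set whose size is a sufficiently large multiple of $|A|^2$. If a family contains at least a $(1-\varepsilon)^{|\Omega|}$ fraction of the balanced maps $\Omega\to A$, then it contains two such maps $w,w'$ for which $(w,w'):\Omega\to A^2$ is balanced.
\end{theorem}

Rings have an identity, and modules are unital left modules. Every finite module over the matrix ring $\F_q^{t\times t}$ is a direct sum of copies of $\F_q^t$ \cite{Lam}. This ring also contains a field with $q^t$ elements. A \emph{loop} is a set with a binary operation which has an identity element and is bijective in each argument. It need not be associative.

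Until the end of Section \ref{Proof}, we fix a closed cofinite set $\cA$ of types. To each $\sigma\in\cA$ we attach a ring $R_\sigma$ and an $R_\sigma$-module $A_\sigma$, which serves as the alphabet of that type.
\begin{itemize}
\item If $\sigma=(q,t)$, then $R_\sigma=\F_q^{t\times t}$ and $A_\sigma=\F_q^t$.
\item If $\sigma=\pl n$, write $n=q_1\cdots q_b$ as a product of powers of distinct primes. Then $R_\sigma=A_\sigma=\F_{q_1}\times\dots\times\F_{q_b}$.
\end{itemize}
Let
\[
R=\prod_{\sigma\in\cA}R_\sigma .
\]
This ring acts on each $A_\sigma$ through its coordinate $\sigma$.

\section{Construction of the networks}\label{Con}

\subsection{Programs and interpretations}

An \emph{operation} of arity $k\ge1$ is a family $w=(w_\sigma)_{\sigma\in\cA}$ of maps $w_\sigma:A_\sigma^k\to A_\sigma$, where $w_\sigma$ is $\F_q$-linear whenever $\sigma=(q,t)$. For plain $\sigma$ the map $w_\sigma$ is arbitrary. An operation is \emph{additive} if it has the form $r_1x_1+\dots+r_kx_k$ with $r_1,\dots,r_k\in R$. We write $r$ for the unary operation $x\mapsto rx$.

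\begin{definition}
A \emph{program} has variables $x_1,\dots,x_K$, of which the first $j\ge1$ are the inputs. For each $i>j$ it has one step
\[
x_i=w(x_{i_1},\dots,x_{i_k}),\qquad i_1<\dots<i_k<i,
\]
where either the operation $w$ is additive or all its arguments are inputs. Some variables, possibly including inputs, are designated as outputs. The program is \emph{injective} if, for every $\sigma\in\cA$, the outputs determine the inputs when it is run over $A_\sigma$.
\end{definition}

\begin{definition}
Let $\tau$ be any type, with alphabet $\Sigma$. An \emph{interpretation} of type $\tau$ assigns to each operation $w$ of arity $k$ a map $\widetilde w:\Sigma^k\to\Sigma$, which is $\F_q$-linear if $\tau=(q,t)$. We require that in every injective program the outputs still determine the inputs when each $w$ is replaced by $\widetilde w$.
\end{definition}

An interpretation need not preserve any identity between operations. For instance, it need not send the zero operation to a constant map.

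\subsection{Networks from programs}

A program cannot simply be wired into a network as a circuit, since a code could then use different functions for different occurrences of one operation. We instead use a message for every variable and a link for every step.

\begin{construction}\label{net}
Let $\Pi$ be a finite nonempty set of injective programs, each with at most $K$ variables. Let $W$ be the set of operations occurring in $\Pi$, and let $h\ge K$. The network $\cN(\Pi,h)$ has $h$ messages, and its source has one link to each of the nodes $v_1,\dots,v_h$.

For every $w\in W$, of arity $k$, and every $(k+1)$-subset $I$ of $\{1,\dots,h\}$, add two nodes $a_{w,I}$ and $b_{w,I}$. Add a link $v_i\to a_{w,I}$ for each $i\in I$, and a single link $a_{w,I}\to b_{w,I}$. There are two kinds of receivers.
\begin{enumerate}
\item For each pair $(w,I)$, a receiver has links from $b_{w,I}$ and from all $v_i$ with $i\ne\max I$.
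\item For each program in $\Pi$ and each increasing relabeling of its variables by elements of $\{1,\dots,h\}$, there is a receiver. It has a link from $b_{w,\{i_1,\dots,i_k,i\}}$ for each relabeled step $x_i=w(x_{i_1},\dots,x_{i_k})$. It also has a link from every $v_i$, except when $x_i$ is a variable of the program which is not an output.
\end{enumerate}
\end{construction}

\begin{lemma}\label{complete}
The network $\cN(\Pi,h)$ is solvable in every type $\sigma\in\cA$.
\end{lemma}
\begin{proof}
Send the message $z_i\in A_\sigma$ to $v_i$. For $I=\{i_1<\dots<i_k<i\}$, send
\[
z_i-w_\sigma(z_{i_1},\dots,z_{i_k})
\]
to $b_{w,I}$. The nodes $v_i$ and $b_{w,I}$ forward what they receive. This is a code of type $\sigma$, and the receivers of the first kind can clearly decode.

Consider a receiver of the second kind, and let $d$ be the list of symbols it gets from the nodes $b_{w,I}$. Run its program on those messages $z_i$ whose indices label the inputs, and let $p_i$ be the resulting value of $x_i$. We claim that $z_i-p_i$ is a function of $d$. For an input it is zero. For a step whose arguments are inputs it is an entry of $d$. For an additive step it is an entry of $d$ plus $\sum_l r_l(z_{i_l}-p_{i_l})$. So the claim follows by induction on $i$.

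The receiver knows $z_i$, and hence $p_i$, for every output. Since the program is injective, it can find the inputs. It then finds all the $p_i$, and hence all the missing messages.
\end{proof}

The next proof combines Ramsey's theorem with compactness, as in the construction of indiscernibles by Ehrenfeucht and Mostowski \cite{EM}.

\begin{theorem}\label{reduction}
Suppose that there is no interpretation of type $\tau$. Then for every sufficiently large $h$ there is a multicast network with $h$ messages whose spectrum contains $\cA$ and does not contain $\tau$.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the alphabet of $\tau$. The assignments $w\mapsto\widetilde w$, with linear maps if $\tau$ is linear, form a product of finite sets. This space is compact by Tychonoff's theorem. Each injective program imposes a condition on finitely many coordinates, and no assignment satisfies all these conditions. Hence there is a finite nonempty set $\Pi$ of injective programs whose conditions cannot be satisfied together. By Lemma \ref{complete}, it is enough to show that $\cN(\Pi,h)$ has no solution of type $\tau$ for large $h$.

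Suppose that it has one, and let $z_i$ be the symbol entering $v_i$. The tuple $z=(z_1,\dots,z_h)$ determines the $h$ messages, so it ranges bijectively over $\Sigma^h$. The symbol entering $b_{w,I}$ is a function $g_{w,I}$ of $(z_i)_{i\in I}$. Everything a receiver sees is a function of the symbols entering the nodes from which it has links. So these symbols determine $z$.

Fix $o\in\Sigma$, with $o=0$ if $\tau$ is linear. By the receivers of the first kind, $g_{w,I}$ is bijective in its last argument. We can therefore define $\widetilde w_I:\Sigma^k\to\Sigma$ by
\[
g_{w,I}\bigl(y_1,\dots,y_k,\widetilde w_I(y_1,\dots,y_k)\bigr)=o .
\]
This map is linear if $\tau$ is. Color $I$ by $\widetilde w_I$, and apply Theorem \ref{ramsey} once for each $w\in W$. If $h$ is large, we obtain a set $H$ of $K$ indices and maps $\widetilde w$ such that $\widetilde w_I=\widetilde w$ whenever $I\subseteq H$.

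By the choice of $\Pi$, some program in $\Pi$ has two different runs with the same outputs when it uses the maps $\widetilde w$. Relabel its variables increasingly by elements of $H$. Extend both runs to elements of $\Sigma^h$ by putting $o$ in the other coordinates. For both tuples, the node $b_{w,I}$ of every step receives $o$. The two tuples differ only at variables of the program which are not outputs. Thus the corresponding receiver of the second kind cannot distinguish them, a contradiction.
\end{proof}

\section{The module of an interpretation}\label{Str}

In this section we fix an interpretation of a type $\tau$, with alphabet $\Sigma$ of size $m$.

\subsection{Slopes}

\begin{definition}
A \emph{slope system} on a finite loop $(\Sigma,\oplus)$ is a set $\cP$ of pairs $(r,F)$, where $r\in R$ and $F:\Sigma\to\Sigma$, with the properties below. We say that $F$ \emph{has slope} $r$ if $(r,F)\in\cP$. A map may have several slopes.
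\begin{itemize}
\item[] (S1) The identity map has slope $1$, every constant map has slope $0$, and every $r\in R$ is the slope of some map.
\item[] (S2) If $F$ and $G$ have slopes $r$ and $s$, then $F\circ G$ has slope $rs$, and the pointwise sum $F\oplus G$ has slope $r+s$.
\item[] (S3) Every map of slope $1$ is a bijection.
\end{itemize}
The system is \emph{affine over} $\F_q$ if $\Sigma$ is an $\F_q$-space, $\oplus$ is its addition, and all the maps in $\cP$ are $\F_q$-affine.
\end{definition}

\begin{lemma}\label{slopes}
There are a loop operation on $\Sigma$ and a slope system in which $\widetilde r$ has slope $r$ for every $r\in R$. If $\tau=(q,t)$, then the system is affine over $\F_q$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the operation $x_1+x_2$, and put
\[
x*y=\widetilde\alpha\bigl(\widetilde1(x),\widetilde1(y)\bigr).
\]
The program $x_2=1\cdot x_1$ with output $x_2$ is injective, so $\widetilde 1$ is a bijection. The program $x_3=x_1+x_2$ is injective with outputs $x_1,x_3$, and also with outputs $x_2,x_3$. Hence $*$ is bijective in each argument. A program can apply $*$ to any two of its variables, in either order and even if they coincide. Indeed, it first copies them into two new variables, and these are in increasing order.

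Let $\cP$ be the smallest set of pairs which contains $(1,\mathrm{id})$ and $(0,c)$ for every constant map $c$, and is closed under the two rules
\[
(s,G)\mapsto(rs,\widetilde r\circ G)\quad(r\in R),\qquad
(r,F),(s,G)\mapsto(r+s,F*G).
\]
Then (S1) holds and $\widetilde r$ has slope $r$. If $(r,F)$ and $(s,G)$ lie in $\cP$, then so does $(rs,F\circ G)$, by induction on the derivation of $(r,F)$.

To prove (S3), turn a derivation of $(1,F)$ into a program with additive steps. Its inputs are $x$ and one further variable for each constant in the derivation. Its outputs are these further variables and the result. Over each $A_\sigma$, the result equals $x$ plus a function of the further variables, so the program is injective. It is therefore injective over $\Sigma$. Setting the further variables equal to the constants shows that $F$ is injective.

It remains to replace $*$ by a loop operation. Fix $o\in\Sigma$, with $o=0$ if $\tau$ is linear, and let $\rho(x)=x*o$ and $\lambda(y)=o*y$. These bijections have slope $1$. Their inverses are powers of them, and so also have slope $1$. Define
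\[
x\oplus y=\rho^{-1}(x)*\lambda^{-1}(y).
\]
This is a loop operation with identity element $o*o$, and (S2) holds for it. If $\tau$ is linear, then all maps in $\cP$ are affine and $x*y=\rho(x)+\lambda(y)$. So in that case $\oplus$ is the usual addition.
\end{proof}

\subsection{From slopes to a module}

For matrices, an ideal $J$ for which every element of $1+J$ is invertible lies in the Jacobson radical, and so acts as zero on each composition factor \cite{Lam}. The next lemma is a nonlinear version of this fact. Its proof is in the spirit of the commutator theory of universal algebra \cite{FM}, but uses no result from that theory.

\begin{lemma}\label{module}
Let $\cP$ be a slope system on a loop $\Sigma$ with $m$ elements. Then there is an $R$-module $M$ with $m$ elements such that
\[
|F^m(\Sigma)|\le|rM|\qquad\text{for all }(r,F)\in\cP,
\]
where $F^m$ is the $m$-fold iterate of $F$. If $\cP$ is affine over $\F_q$, then $M$ is also an $\F_q$-space, on which $R$ acts linearly.
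\end{lemma}
\begin{proof}
We use induction on $m$. For $m=1$ take $M=0$. Let $m\ge2$, and denote the identity element of the loop by $0$.

\emph{Step 1: a map $N$ of slope $0$ has at most one fixed point.}
Put $G_0=\mathrm{id}$ and $G_{i+1}=N\oplus G_i$. Each $G_i$ has slope $1$ and is therefore injective. For $a\in\Sigma$, let $L_a$ be the permutation $x\mapsto a\oplus x$. If $N(a)=a$, then
\[
G_{m!-1}(a)=L_a^{m!-1}(a)=L_a^{m!}(0)=0 .
\]
So there is at most one such $a$.

\emph{Step 2: a proper quotient.}
Write $a\sim b$ if $N(a)=N(b)$ for every map $N$ of slope $0$. This is an equivalence relation. Every map $F$ in $\cP$ preserves it, because $N\circ F$ has slope $0$ whenever $N$ does. In particular, left and right translations preserve it. They are bijections of a finite set, so they permute the classes. Thus the classes are the sets $a\oplus Z$, where $Z$ is the class of $0$.

We claim that $|Z|\ge2$. For $a\ne b$, let $O(a,b)$ be the set of all pairs $(F(a),F(b))$ with $F$ a map in $\cP$. Choose $a\ne b$ so that $|O(a,b)|$ is as small as possible. Suppose that $N(a)\ne N(b)$ for some $N$ of slope $0$. Then $O(N(a),N(b))\subseteq O(a,b)$, and the two sets are equal by minimality. As $(a,b)\in O(a,b)$, there is a map $F$ in $\cP$ such that $F\circ N$ fixes both $a$ and $b$. Since $F\circ N$ has slope $0$, this contradicts Step 1. Hence $a\sim b$, which proves the claim.

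\emph{Step 3: two maps of the same slope which agree at a point agree on its whole class.}
Let $F$ and $F'$ have slope $r$, let $F(a)=F'(a)$, and let $b\sim a$. Choose a map $G$ of slope $-r$. Both $F\oplus G$ and $F'\oplus G$ have slope $0$, so
\[
F(b)\oplus G(b)=F(a)\oplus G(a)=F'(a)\oplus G(a)=F'(b)\oplus G(b).
\]
Canceling $G(b)$ gives $F(b)=F'(b)$.

\emph{Step 4: $Z$ is an $R$-module.}
Let $b,c\in Z$. Then $b\oplus c\sim0\oplus c\sim0$, so $Z$ is closed under $\oplus$. The maps $x\mapsto x\oplus b$ and $x\mapsto b\oplus x$ have slope $1$ and agree at $0$. The same is true of $x\mapsto(x\oplus b)\oplus c$ and $x\mapsto x\oplus(b\oplus c)$. By Step 3, the operation $\oplus$ is commutative and associative on $Z$. As $Z$ is finite and cancellation holds, $Z$ is an abelian group.

For $r\in R$, choose a map $F_r$ of slope $r$ with $F_r(0)=0$. It is obtained by adding a suitable constant to any map of slope $r$. It maps $Z$ into $Z$, and by Step 3 its restriction to $Z$ does not depend on the choice. Define $rz=F_r(z)$ for $z\in Z$. By (S1) and (S2),
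\[
1z=z,\qquad (rs)z=r(sz),\qquad (r+s)z=rz\oplus sz .
\]
Now let $F$ have slope $r$, and let $a\in\Sigma$. The maps $x\mapsto F(a\oplus x)$ and $x\mapsto F(a)\oplus F_r(x)$ have slope $r$ and agree at $0$. Therefore
\begin{equation}\label{coset}
F(a\oplus z)=F(a)\oplus rz\qquad(z\in Z).
\end{equation}
Taking $F=F_r$ and $a\in Z$ gives the remaining module axiom.

\emph{Step 5: induction.}
The set $\overline\Sigma$ of classes has $m/|Z|<m$ elements. The operation $\oplus$ and all maps in $\cP$ descend to it, and bijections descend to bijections. So we obtain a slope system on the loop $\overline\Sigma$. Let $\overline M$ be the module given by the induction hypothesis, and put $M=Z\times\overline M$. Then $|M|=m$.

Let $F$ have slope $r$. Since $m-1\ge|\overline\Sigma|$, the set $F^{m-1}(\Sigma)$ meets at most $|r\overline M|$ classes. By (\ref{coset}), the map $F$ takes exactly $|rZ|$ values on each class. Hence $|F^m(\Sigma)|\le|r\overline M|\,|rZ|=|rM|$.

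Finally, suppose that $\cP$ is affine over $\F_q$. Then $Z$ is the common kernel of the linear parts of the maps of slope $0$, so it is a subspace. Each $F_r$ is linear, and the induced system on $\overline\Sigma=\Sigma/Z$ is affine. The last assertion follows by the same induction.
\end{proof}

We can now describe the bottlenecks. An idempotent $e\in R$ passes the part $eA_\sigma$ of a symbol of $A_\sigma$. Over $\Sigma$, after enough repetitions, it passes at most $|eM|$ values.

\begin{theorem}\label{bottleneck}
There are an $R$-module $M$ with $m$ elements and, for each idempotent $e\in R$, a map $\phi_e:\Sigma\to\Sigma$, with the following properties.
\begin{enumerate}
\item The map $\phi_e$ takes at most $|eM|$ values.
\item Let $w_1,\dots,w_s$ be operations of arity $j$, and let $e_1,\dots,e_s$ be idempotents. If $x\mapsto(e_iw_i(x))_{i\le s}$ is injective on $A_\sigma^j$ for every $\sigma\in\cA$, then $x\mapsto(\phi_{e_i}(\widetilde w_i(x)))_{i\le s}$ is injective on $\Sigma^j$.
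\item If $\tau=(q,t)$, then $M$ is an $\F_q$-space on which $R$ acts linearly.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $M$ from Lemmas \ref{slopes} and \ref{module}, and let $\phi_e$ be the $m$-fold iterate of $\widetilde e$. This gives the first and third properties. For the second, consider the program with inputs $x=(x_1,\dots,x_j)$, steps
\[
y_{i,0}=w_i(x),\qquad y_{i,l}=e_iy_{i,l-1}\quad(1\le l\le m),
\]
and outputs $y_{1,m},\dots,y_{s,m}$. It is injective, since $y_{i,m}=e_iw_i(x)$ over every $A_\sigma$. Over $\Sigma$ its outputs are $\phi_{e_i}(\widetilde w_i(x))$.
\end{proof}

\section{Proof of the classification}\label{Proof}

We keep the interpretation of type $\tau$ and the module $M$ of Theorem \ref{bottleneck}. Our aim is to show that $\tau\in\cA$.

\subsection{Arbitrary codes}

Each alphabet $A_\sigma$ is a product of \emph{components} $A_{\sigma,i}$. A linear type has one component, and the components of a plain type are its factors $\F_{q_i}$. Correspondingly, $R_\sigma$ is a product of matrix rings $R_{\sigma,i}$. Let $e_{\sigma,i}\in R$ be the identity element of $R_{\sigma,i}$, and let $e_\sigma=\sum_ie_{\sigma,i}$. These are central idempotents.

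Call a component \emph{large} if it has more than $m$ elements. Let $f\in R$ be the idempotent which equals $1$ on all large components and $0$ on the others. Let $\cA_0$ be the set of types in $\cA$ with no large component. Within one type, the components which are not large have distinct sizes at most $m$, so the product of their sizes is at most $m!$. In particular, $\cA_0$ is finite.

\begin{lemma}\label{large}
We have $fM=0$.
\end{lemma}
\begin{proof}
The ring of each large component contains a field with more than $m$ elements. So there are $r_0,\dots,r_m\in fR$ whose pairwise differences are units of the ring $fR$. If $z\in fM$ were nonzero, then $r_0z,\dots,r_mz$ would be $m+1$ distinct elements of $M$.
\end{proof}

\begin{theorem}\label{plain}
There are integers $u_\sigma\ge0$ such that
\[
m=\prod_{\sigma\in\cA_0}|A_\sigma|^{u_\sigma}.
\]
Moreover, $M$ is the direct sum of the submodules $e_\sigma M$ with $\sigma\in\cA_0$. In particular, $\pl m\in\cA$.
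\end{theorem}
\begin{proof}
Let $\sigma\in\cA_0$. Since $e_{\sigma,i}M$ is an $R_{\sigma,i}$-module, it has $|A_{\sigma,i}|^{u_{\sigma,i}}$ elements for some integer $u_{\sigma,i}\ge0$. Let $u_\sigma=\min_iu_{\sigma,i}$, and let $i(\sigma)$ attain the minimum. The sum of the submodules $e_{\sigma,i}M$ is direct, so
\begin{equation}\label{easy}
\prod_{\sigma\in\cA_0}|A_\sigma|^{u_\sigma}\le\prod_{\sigma\in\cA_0}|e_\sigma M|\le m .
\end{equation}

For the reverse inequality, we send all the data of type $\sigma$ through the component $i(\sigma)$. Fix $j\ge1$. For $\sigma\in\cA_0$ put
\[
s_\sigma=\left\lceil\frac{j\log|A_\sigma|}{\log|A_{\sigma,i(\sigma)}|}\right\rceil ,
\]
and choose an injection $A_\sigma^j\to A_{\sigma,i(\sigma)}^{s_\sigma}$. If $\sigma$ is linear, then $s_\sigma=j$ and we choose the identity. The coordinates of this injection define $s_\sigma$ operations of arity $j$, which we take to be zero in all other types. We pair each of them with the idempotent $e_{\sigma,i(\sigma)}$.

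For $\sigma\in\cA\setminus\cA_0$ we have $|fA_\sigma|>m$, and so $|A_\sigma|\le m!\,|fA_\sigma|\le|fA_\sigma|^m$. Choose an injection $A_\sigma^j\to(fA_\sigma)^{mj}$. If $\sigma$ is linear, then $fA_\sigma=A_\sigma$ and we choose a linear injection. Taken over all $\sigma\in\cA\setminus\cA_0$ at once, the coordinates of these injections define $mj$ operations, which we take to be zero in the types of $\cA_0$. We pair each of them with the idempotent $f$.

This finite list of operations and idempotents satisfies the hypothesis of the second part of Theorem \ref{bottleneck}. Counting values and using Lemma \ref{large}, we obtain
\[
m^j\le|fM|^{mj}\prod_{\sigma\in\cA_0}|e_{\sigma,i(\sigma)}M|^{s_\sigma}
=\prod_{\sigma\in\cA_0}|A_{\sigma,i(\sigma)}|^{u_\sigma s_\sigma}.
\]
Take $j$-th roots and let $j$ tend to infinity. This gives $m\le\prod_{\sigma\in\cA_0}|A_\sigma|^{u_\sigma}$. So both inequalities in (\ref{easy}) are equalities, which proves the first two assertions. Since $m\ge2$, some $u_\sigma$ is positive. Rules (R5) and (R1) now give $\pl m\in\cA$.
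\end{proof}

\subsection{Linear codes}

\begin{lemma}\label{noplain}
If $\tau=(q,t)$, then $e_\sigma M=0$ for every plain type $\sigma\in\cA$.
\end{lemma}
\begin{proof}
Put $e=e_\sigma$ and $A=A_\sigma$. Since $\sigma$ is plain, every balanced map $w:A^j\to A$ defines an operation, which we take to be zero in all other types. Its interpretation $\widetilde w$ is one of the $q^{jt^2}$ linear maps $\Sigma^j\to\Sigma$. Let $\varepsilon$ be as in Theorem \ref{FR}. For large $j$ we have $q^{-jt^2}\ge(1-\varepsilon)^{|A|^j}$. Hence there are balanced maps $w_1,w_2$ such that $\widetilde w_1=\widetilde w_2$ and $(w_1,w_2)$ is balanced. Labeling each fiber of $(w_1,w_2)$ by $A^{j-2}$, we extend them to a bijection $(w_1,\dots,w_j)$ of $A^j$.

Pair each of $w_1,\dots,w_j$ with $e$, and pair each of the $j$ coordinate projections with $1-e$. The first $j$ pairs determine the input in type $\sigma$, and the last $j$ pairs determine it in every other type. So Theorem \ref{bottleneck} gives an injective map on $\Sigma^j$. Its first two coordinates coincide. Therefore
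\[
m^j\le|eM|^{j-1}\,|(1-e)M|^j=\frac{m^j}{|eM|},
\]
and $eM=0$.
\end{proof}

\begin{theorem}\label{lin}
If $\tau=(q,t)$, then $\tau\in\cA$.
\end{theorem}
\begin{proof}
By Theorem \ref{plain} and Lemma \ref{noplain}, the space $M$ is a direct sum of nonzero $\F_q$-subspaces $e_\sigma M$ with $\sigma$ linear. Consider one of them, with $\sigma=(q',t')$. It is a nonzero space over both $\F_q$ and $\F_{q'}$, so these fields have the same characteristic $p$. Let $\F_{q^a}$ be the smallest field containing both. Then $\F_q\otimes_{\F_p}\F_{q'}$ is a product of copies of $\F_{q^a}$.

The actions of $\F_q$ and $R_\sigma$ on $e_\sigma M$ commute. So $e_\sigma M$ is a module over $\F_q\otimes_{\F_p}R_\sigma$, which is a product of copies of $\F_{q^a}^{t'\times t'}$. Its size is therefore a power of $q^{at'}$, and its dimension over $\F_q$ is a positive multiple of $at'$.

On the other hand, (R3) gives $(q^a,t')\in\cA$, and then (R4) gives $(q,at')\in\cA$. Thus $t=\dim_{\F_q}M$ is a sum of integers $d$ with $(q,d)\in\cA$. By (R2), we have $(q,t)\in\cA$.
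\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\cA$ contains all types, take a single link carrying one message. Otherwise let $\tau_1,\dots,\tau_s$ be the types outside $\cA$. By Theorems \ref{plain} and \ref{lin}, none of them has an interpretation. By Theorem \ref{reduction}, for one sufficiently large $h$ there are networks $\cN_1,\dots,\cN_s$ with $h$ messages such that the spectrum of $\cN_i$ contains $\cA$ and misses $\tau_i$. Identify their sources, and keep all their receivers. The resulting multicast network is solvable in a type if and only if every $\cN_i$ is. So its spectrum is $\cA$.
\end{proof}

\section{Applications}\label{App}

\subsection{Characterizations}

For linear codes, cofiniteness is automatic and we obtain a complete answer.

\begin{corollary}\label{linear}
A set $\mathcal L$ of linear types is the set of all linear types in the spectrum of some solvable multicast network if and only if it obeys (R2)--(R4) and misses only finitely many linear types.
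\end{corollary}
\begin{proof}
By Theorem \ref{jaggi} and (R4), a solvable network with $N$ receivers is solvable in every type $(q,t)$ with $q^t>N$. Together with Lemma \ref{sound}, this proves necessity. For sufficiency, add all plain types to $\mathcal L$ and apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{scalar}
A set $B$ of finite fields is the set of fields over which some solvable multicast network has no scalar linear solution if and only if $B$ is finite and closed under taking subfields.
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{jaggi} and (R3). Conversely, the rules derive $(q,1)$ only from types $(q',1)$ with $\F_{q'}\subseteq\F_q$. So removing the types $(q,1)$ with $\F_q\in B$ from the set of all types leaves a closed cofinite set.
\end{proof}

\begin{corollary}\label{sizes}
Let $B$ be a finite subset of $\{2,3,\dots\}$. There is a multicast network which is unsolvable over exactly the alphabets whose sizes lie in $B$ if and only if $\{2,3,\dots\}\setminus B$ is closed under multiplication.
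\end{corollary}
\begin{proof}
Necessity is (R1). Conversely, the types whose sizes lie outside $B$ form a closed cofinite set.
\end{proof}

For example, $B$ may be any finite set of primes. It may also consist of all integers in $[2,Q]$ other than the powers of $6$.

\begin{corollary}\label{general}
For every network $\mathcal M$, with any sources and demands, and every $Q$, there is a solvable multicast network which is solvable in exactly the same types of size at most $Q$ as $\mathcal M$.
\end{corollary}
\begin{proof}
Add all types of size greater than $Q$ to the spectrum of $\mathcal M$. By Lemma \ref{sound}, the resulting set is closed and cofinite.
\end{proof}

\subsection{The gap between linear and nonlinear codes}

Linear codes attain the capacity of every multicast network. However, the alphabet they need is not bounded by any function of the smallest alphabet of a solution.

\begin{corollary}\label{insufficient}
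For every $Q$ there is a multicast network which is solvable over every alphabet, but has no solution of type $(q,t)$ with $q^t\le Q$.
\end{corollary}
\begin{proof}
The plain types, together with the linear types of size greater than $Q$, form a closed cofinite set.
\end{proof}

If we ask only for a binary solution, then the argument of Lemma \ref{noplain} gives an explicit example. It is a sub-network of a combination network.

\begin{construction}
The network $\mathcal C_h$ has $h$ messages and one middle node for each balanced map $\{0,1\}^h\to\{0,1\}$. The source has one link to each middle node. For every $h$ such maps which together form a bijection of $\{0,1\}^h$, there is a receiver with links from these $h$ middle nodes.
\end{construction}

\begin{theorem}\label{explicit}
There is a constant $c>0$ such that, for all sufficiently large $h$, the network $\mathcal C_h$ has a binary solution, while every solution of type $(q,t)$ satisfies $t^2\log_2q\ge c\,2^h/h$.
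\end{theorem}
\begin{proof}
Sending $w(x)$ to the middle node $w$ is a binary solution. A solution of type $(q,t)$ assigns to each middle node one of $q^{ht^2}$ linear maps of the messages. If $(w,w')$ is balanced, then it extends to a bijection, so $w$ and $w'$ have a common receiver. That receiver has only $h$ links, so $w$ and $w'$ must be assigned different maps. Theorem \ref{FR} now gives $q^{ht^2}>(1-\varepsilon)^{-2^h}$.
\end{proof}

Table \ref{table1} compares these consequences with earlier results.

\begin{table}[h]
\caption{Possible behavior of a multicast network}\label{table1}
\centering
\begin{tabular}{|p{3.6cm}|p{6cm}|p{6.3cm}|}
\hline
Question & Earlier results & This paper\\ \hline
Fields with no scalar linear solution & Examples in which a larger field fails \cite{SYLL,SLL} & Exactly the finite sets closed under subfields [Corollary \ref{scalar}]\\ \hline
Relations between linear types & Gaps for particular families of networks \cite{SYLYL,EW,Cai,Liu} & Only those given by (R2)--(R4) [Corollary \ref{linear}]\\ \hline
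Sizes with no solution & An example in which a larger alphabet fails \cite{DFZ04} & Any finite set whose complement is closed under products [Corollary \ref{sizes}]\\ \hline
Binary solutions and linear solutions & Binary scalar linear codes can fail \cite{DFZ04,Riis} & All linear codes up to any size can fail [Corollary \ref{insufficient}, Theorem \ref{explicit}]\\ \hline
\end{tabular}
\end{table}

\section{Conclusions}

We have studied the question that gave rise to covering Grassmannian codes, namely how the solvability of a multicast network depends on the alphabet and on the kind of code. Solvability in some types forces solvability in another, for all multicast networks, only when this follows from five elementary rules. For scalar and vector linear codes this describes all possible spectra. For arbitrary codes it describes all cofinite spectra, and all possible behaviors up to any given size.

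Three problems are not settled here. First, we do not know whether every solvable multicast network is solvable over all sufficiently large alphabets. If it is, then the sets in Theorem \ref{main} are the only nonempty spectra. Second, our networks come from Ramsey's theorem and compactness, and the proof gives no useful bound on their size or their number of messages. Third, Construction \ref{net} uses one layer of coding nodes below the source. We do not know whether Theorem \ref{main} holds for sub-networks of generalized combination networks, where all coding is done at the source. A positive answer would extend the classification to covering Grassmannian codes in which only prescribed sets of codewords must have a large span.

\end{document}
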